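\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Isospectral free plates and free membranes\\ obtained by attaching thin channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the biharmonic operator with free edge conditions, and the Neumann Laplacian, on planar domains carrying infinitely many thin teeth. We prove that any finite collection of smooth bounded domains can be enlarged, by sets of arbitrarily small area and without changing the topology, to domains which all have exactly the same eigenvalues. The new boundaries are continuous, and smooth except at one point. The construction also yields uncountable families of pairwise non-congruent isospectral Jordan domains. Thus one cannot hear the shape of a free plate. In this class of domains one cannot even hear the area or the number of holes of a free plate or of a free membrane.
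\end{abstract}

\section{Introduction}

In this paper we ask whether the frequencies of a free plate, or of a free membrane, determine its shape. Given a bounded domain (that is, a connected open set) $\Omega\subset\R^2$ and a Poisson ratio $\sigma\in(-1,1)$, we consider the eigenvalue problem
\begin{equation}\label{plate}
\begin{cases}
\Delta^2u=\lambda u, &\text{in }\Omega,\\
(1-\sigma)\frac{\partial^2u}{\partial n^2}+\sigma\Delta u=0, &\text{on }\partial\Omega,\\
(1-\sigma)\operatorname{div}_{\partial\Omega}(D^2u\cdot n)_{\partial\Omega}+\frac{\partial\Delta u}{\partial n}=0, &\text{on }\partial\Omega,
\end{cases}
\end{equation}
together with its second order counterpart
\begin{equation}\label{membrane}
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial n}=0\ \text{ on }\partial\Omega .
\end{equation}

We treat the two problems at once, in variational form and with real-valued functions. For \eqref{membrane} we put $m=1$, $\kappa=1$ and $B_\Omega(u,z)=\int_\Omega\nabla u\cdot\nabla z$. For \eqref{plate} we put $m=2$, $\kappa=1-\sigma^2$ and
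\[
B_\Omega(u,z)=\int_\Omega(1-\sigma)D^2u:D^2z+\sigma\Delta u\,\Delta z .
\]
An eigenfunction is a non-zero $u\in H^m(\Omega)$ such that $B_\Omega(u,z)=\lambda(u,z)_{L^2(\Omega)}$ for all $z\in H^m(\Omega)$.

All our domains are of class $C^0$: near each boundary point they are, up to a rigid motion, the subgraph of a continuous function. For such domains the embedding $H^1(\Omega)\subset L^2(\Omega)$ is compact, see \cite[Theorem V.4.17]{EE}. Since $B_\Omega(u,u)$ is comparable to $\|D^mu\|^2_{L^2(\Omega)}$, it follows that $B_\Omega(u,u)+\|u\|_{L^2(\Omega)}^2$ is equivalent to $\|u\|^2_{H^m(\Omega)}$ and that the spectrum is discrete. Zero is an eigenvalue of multiplicity $k_0$, where $k_0=1$ if $m=1$ and $k_0=3$ if $m=2$. The positive eigenvalues, repeated according to multiplicity, are
\begin{equation}\label{minmax}
\lambda_j(\Omega)=\min_{\substack{S\subset H^m(\Omega)\\ \dim S=j+k_0}}\ \max_{u\in S\setminus\{0\}}\frac{B_\Omega(u,u)}{\|u\|^2_{L^2(\Omega)}},\qquad j\geq1 .
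\end{equation}
We also put $\lambda_0(\Omega)=0$. Two domains are \emph{isospectral} if they have the same $\lambda_j$ for every $j$.

The question goes back to Kac \cite{Kac}. For the Laplacian it was answered by Gordon, Webb and Wolpert \cite{GWW}, who found two non-congruent polygons with the same Dirichlet and the same Neumann eigenvalues. Further pairs appear in \cite{BCDS}, and pairs with fractal boundary in \cite{SH}. We refer to \cite{GT} for a survey and to \cite{LPP} for mixed boundary conditions. In the opposite direction, the spectrum of a smooth membrane determines its area, its perimeter and its number of holes \cite{Kac,MS}, and ellipses of small eccentricity are spectrally determined among smooth domains \cite{HZ}.

The planar counterexamples just mentioned rest on transplantation: both domains are assembled from copies of one tile, and eigenfunctions are transported by reflections. This forces the areas to be equal. As far as we know, no infinite family of non-congruent isospectral planar domains has been found for the Dirichlet or the Neumann Laplacian. Moreover, the free edge conditions in \eqref{plate} do not allow eigenfunctions to be continued by even or odd reflection, and we know of no pair of non-congruent isospectral free plates.

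Our aim is to settle these questions for \eqref{plate} and \eqref{membrane} in the class $C^0$. The full statement is Theorem~\ref{main}. For each of the two problems it gives the following.
\begin{itemize}
\item[(A)] Any finitely many smooth bounded domains can be made isospectral by adding sets of arbitrarily small area, without changing their topology. In particular, the spectrum determines neither the area nor the number of holes.
\item[(B)] There is a family of pairwise non-congruent isospectral Jordan domains which has the cardinality of the continuum.
\end{itemize}
The boundary of each of these domains is $C^\infty$ except at a single point.

The proof is built on the idea of Arrieta, Ferraresso and Lamberti \cite{AFL}. They showed that the spectrum of a free plate with a thin channel splits, in the limit, into the spectrum of the fixed part and that of a one-dimensional problem in the channel, whose leading coefficient carries the factor $1-\sigma^2$. For the Laplacian such a splitting was known earlier, see \cite{Beale,Arr1}. We read this result as a way of \emph{inserting} an eigenvalue into a spectrum. If one domain has an eigenvalue which another one lacks, we attach to the latter a thin tooth of the appropriate length. The tooth also brings higher eigenvalues, which are copied back at a later step. To turn approximate equalities into exact ones we use a second, much shorter, kind of teeth. They create no low eigenvalues, and we show that their widths control any finite number of eigenvalues independently.

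Several ingredients have predecessors. Colin de Verdi\`ere \cite{CdV} prescribed finitely many Neumann eigenvalues of a planar domain by a singular limit followed by a stability argument; see \cite{CLZ} for a recent use of thin tubes in the study of multiplicities. Domains with infinitely many small appendages were used in \cite{HSS,HKP} to prescribe the essential spectrum of the Neumann Laplacian, or its spectrum in a bounded interval. First order expansions of the type of Theorem~\ref{first} were obtained for the Laplacian in \cite{Jimbo,Arr2}, and the splitting of multiple eigenvalues by perturbation is classical \cite{Uh}. The new point here is the exact matching of the whole discrete spectrum.

Some irregularity of the boundary is necessary in (A). For \eqref{membrane}, Weyl's law determines the area as soon as the boundary is H\"older continuous with exponent greater than $1/2$, see \cite{NS}. We make no claim about Lipschitz or smooth domains, nor about Dirichlet conditions. The families in (B) are indexed by a Cantor set, and we do not construct isospectral deformations.

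The plan is as follows. Section~\ref{sec:tooth} introduces the teeth and the limiting problem. In Section~\ref{sec:split} we prove the splitting of the spectrum in the form we need and compute the first order correction. Section~\ref{sec:tune} contains the inductive step, which matches the eigenvalues of finitely many domains in a given interval. In Section~\ref{sec:concl} we iterate this step and prove Theorem~\ref{main}.

\section{Asymptotic analysis on a thin tooth}\label{sec:tooth}

\subsection{Combs and the limiting problem}

We fix an even function $b\in C^\infty(\R)$ which equals $1$ on $[-1/2,1/2]$, is positive on $(-1,1)$, vanishes elsewhere, and is non-increasing on $[0,\infty)$.

\begin{definition}
Let $r>0$ and let $\Omega_0$ be a bounded $C^\infty$ domain with
\begin{equation}\label{flat}
(-2r,2r)\times(-2r,0)\subset\Omega_0\subset\{(x,y):y<0\}.
\end{equation}
The \emph{tooth} of position $a$, length $\ell$ and width $\eps\in(0,\ell)$ is
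\[
R(a,\ell,\eps)=\{(x,y):\ 0\leq y<\ell\, b((x-a)/\eps)\}.
\]
Its \emph{base} is $[a-\eps,a+\eps]$, and is required to lie in $(0,r)$. A \emph{comb} is the union of $\Omega_0$ and finitely many teeth with pairwise disjoint bases. A non-empty open interval in $(0,r)$ is \emph{free} if it meets no base.
\end{definition}

Combs are $C^\infty$ domains. By the regularity theory for coercive variational problems (see \cite{Agmon}), their eigenfunctions are smooth up to the boundary. We regard these as restrictions of functions in $C_c^\infty(\R^2)$.

For $0<s<1$ let $g(s)\in[1,2]$ be the length of the interval $\{b>s\}$, and put $g_\ell(y)=g(y/\ell)$. Then
\begin{equation}\label{fubini}
\int_{R(a,\ell,\eps)}f(y)\,dxdy=\eps\int_0^\ell f g_\ell\,dy .
\end{equation}
Let $V_\ell$ be the space of those $h\in H^m(0,\ell)$ whose derivatives of order less than $m$ vanish at $0$. The limiting problem is to find $h\in V_\ell$ such that
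\begin{equation}\label{limit}
\kappa\int_0^\ell h^{(m)}z^{(m)}g_\ell\,dy=\theta\int_0^\ell hz\,g_\ell\,dy\qquad\text{for all }z\in V_\ell .
\end{equation}
For $m=2$ this is the beam equation of \cite{AFL}, with one end clamped and the other one free. Let $0<\theta_1\leq\theta_2\leq\dots$ be the eigenvalues for $\ell=1$, and let $(h_n)$ be a corresponding orthonormal basis of $L^2(g\,ds)$. For general $\ell$ the eigenvalues are $\theta_n\ell^{-2m}$, with orthonormal eigenfunctions $\ell^{-1/2}h_n(y/\ell)$.

\begin{lemma}\label{ground}
We have $\varrho:=\theta_2/\theta_1>1$, and $h_1$ can be chosen non-negative.
\end{lemma}
\begin{proof}
Let $h$ be an eigenfunction for $\theta_1$, and let $\hat h\in V_1$ satisfy $\hat h^{(m)}=|h^{(m)}|$. Then $\hat h$ is non-decreasing, $\hat h\geq|h|$, and $\hat h$ has the same energy as $h$. Since $h$ minimizes the Rayleigh quotient, $|h|=\hat h$. Hence $h$ does not change sign and $h(1)\neq0$. Thus $h\mapsto h(1)$ is injective on the eigenspace, and $\theta_1$ is simple.
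\end{proof}

\subsection{Passing to the limit}

Until the end of Section~\ref{sec:split} we fix a comb $\Omega$, distinct points $a_1,\dots,a_k\in(0,r)$ outside its bases, and lengths $\ell_1,\dots,\ell_k$. For $\eps=(\eps_1,\dots,\eps_k)$ with positive entries and $|\eps|=\sum_i\eps_i$ small, we put
\[
R_i=R(a_i,\ell_i,\eps_i),\qquad \Omega_\eps=\Omega\cup R_1\cup\dots\cup R_k,
\]
and $\|z\|_*^2=B_{\Omega_\eps}(z,z)+\|z\|^2_{L^2(\Omega_\eps)}$. No relation between the $\eps_i$ is assumed. We rescale each tooth together with the column below it. Namely, on the Lipschitz domain $Q_i=\{(X,y):|X|<1,\ -r<y<\ell_ib(X)\}$ we define
\[
S_iz(X,y)=\eps_i^{1/2}z(a_i+\eps_iX,y).
\]

\begin{lemma}\label{compact}
We have $\|z\|_{H^m(\Omega_\eps)}\leq C\|z\|_*$ with $C$ independent of $\eps$. If $\|z_\eps\|_*$ is bounded along a sequence $\eps\to0$, then along a subsequence each $S_iz_\eps$ converges, weakly in $H^m(Q_i)$ and strongly in $L^2(Q_i)$, to a function $\zeta_i(y)$ which vanishes for $y<0$ and belongs to $V_{\ell_i}$. Moreover,
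\begin{equation}\label{liminf}
\liminf B_{R_i}(z_\eps,z_\eps)\geq\kappa\int_0^{\ell_i}|\zeta_i^{(m)}|^2g_{\ell_i}\,dy .
\end{equation}
\end{lemma}
\begin{proof}
The first claim is trivial for $m=1$. For $m=2$ it holds on $\Omega$, and integration along vertical segments gives
\[
\|\nabla z\|_{L^2(R_i)}\leq C\big(\|\nabla z\|_{L^2(\Omega)}+\|D^2z\|_{L^2(\Omega_\eps)}\big).
\]

Consequently $S_iz_\eps$ is bounded in $H^m(Q_i)$ and $\|\partial_XS_iz_\eps\|_{L^2(Q_i)}=O(\eps_i)$. A subsequence converges as stated. The limit depends only on $y$, because the horizontal sections of $Q_i$ are intervals, and it belongs to $H^m(-r,\ell_i)$. The norm of $S_iz_\eps$ in $L^2(Q_i\cap\{y<0\})$ equals the $L^2$ norm of $z_\eps$ on a subset of $\Omega$ of area $2r\eps_i$. This tends to zero, since $z_\eps$ is bounded in $L^4(\Omega)$. Hence $\zeta_i=0$ for $y<0$, and so $\zeta_i\in V_{\ell_i}$.

Finally, the integrand of $B_{R_i}(z,z)$ is at least $\kappa|\partial_y^mz|^2$. Indeed, for $m=2$ it equals
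\[
(1-\sigma^2)z_{yy}^2+(z_{xx}+\sigma z_{yy})^2+2(1-\sigma)z_{xy}^2 .
\]
Thus \eqref{liminf} follows from weak lower semicontinuity.
\end{proof}

For $\phi\in C^\infty_c(\R^2)$ we write $v(\phi,a)=(v_0,v_1)$, where $v_0=\phi(a,0)$, and $v_1=\partial_y\phi(a,0)$ if $m=2$, $v_1=0$ if $m=1$. We also put $p_{\phi,a}(y)=v_0+v_1y$.

\begin{lemma}\label{recovery}
Let $\phi\in C_c^\infty(\R^2)$, $w_i\in V_{\ell_i}$ and $\psi_i=p_{\phi,a_i}+w_i$. There are functions $U_\eps\in H^m(\Omega_\eps)$, equal to $\phi$ in $\Omega$, such that $\|D^mU_\eps\|_{L^2(R_i)}=O(\eps_i^{1/2})$,
\begin{equation}\label{rec1}
\|U_\eps-\psi_i\|_{L^2(R_i)}+\|\partial_y^mU_\eps-\psi_i^{(m)}\|_{L^2(R_i)}=o(\eps_i^{1/2}),
\end{equation}
and, uniformly in $z\in H^m(\Omega_\eps)$,
\begin{equation}\label{rec2}
\Big|B_{R_i}(U_\eps,z)-\kappa\int_{R_i}\psi_i^{(m)}\partial_y^mz\Big|\leq o(\eps_i^{1/2})\,\|D^mz\|_{L^2(R_i)} .
\end{equation}
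\end{lemma}
\begin{proof}
We work on one tooth and drop the index $i$. Put $e=(0,1)$ if $m=1$ and $e=\operatorname{diag}(-\sigma,1)$ if $m=2$. If $D^mU$ is replaced by $\psi^{(m)}e$, the integrand of $B_R(U,z)$ becomes $\kappa\psi^{(m)}\partial_y^mz$. For $m=2$ this is the identity
\[
(1-\sigma)(-\sigma z_{xx}+z_{yy})+\sigma(1-\sigma)(z_{xx}+z_{yy})=(1-\sigma^2)z_{yy}.
\]
It therefore suffices to achieve
\begin{equation}\label{rec3}
\|U_\eps-\psi\|_{L^2(R)}+\|D^mU_\eps-\psi^{(m)}e\|_{L^2(R)}=o(\eps^{1/2}).
\end{equation}

Assume first that $w$ is smooth and vanishes near $0$. Let $T$ be the Taylor polynomial of $\phi$ of degree $m-1$ at $(a,0)$. Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. In $R$ we set
\[
U_\eps=T+\chi(y/\eps)(\phi-T)+w(y)-\frac\sigma2(x-a)^2w''(y),
\]
where the last term is omitted if $m=1$. This function equals $\phi$ near $y=0$. Its second term has uniformly bounded derivatives up to order $m$ and is supported in a subset of $R$ of area $O(\eps^2)$. The sum of the other terms is $\psi+O(\eps)$, and its derivative of order $m$ is $\psi^{(m)}e+O(\eps)$, uniformly in $R$. Thus the left-hand side of \eqref{rec3} is $O(\eps)$.

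Smooth functions vanishing near $0$ are dense in $V_\ell$. The general case follows from \eqref{fubini} by a diagonal argument.
\end{proof}

If $\hat U_\eps$ corresponds to another set of data $\hat\phi,\hat\psi_i$, then \eqref{fubini}, \eqref{rec1} and \eqref{rec2} give
\begin{equation}\label{gram}
\begin{aligned}
(U_\eps,\hat U_\eps)_{L^2(R_i)}&=\eps_i\int_0^{\ell_i}\psi_i\hat\psi_i\,g_{\ell_i}\,dy+o(\eps_i),\\
B_{R_i}(U_\eps,\hat U_\eps)&=\eps_i\kappa\int_0^{\ell_i}\psi_i^{(m)}\hat\psi_i^{(m)}g_{\ell_i}\,dy+o(\eps_i).
\end{aligned}
\end{equation}

\section{Splitting of the spectrum}\label{sec:split}

The following theorem is the analogue for teeth of the decomposition in \cite{AFL}. Since our channels have a free end, we include the proof.

\begin{theorem}[Decomposition]\label{dec}
Let $(\lambda_j^0)_{j\geq1}$ be the non-decreasing arrangement, with repetitions, of the numbers $\lambda_n(\Omega)$ and $\theta_n\ell_i^{-2m}$, where $n\geq1$ and $1\leq i\leq k$. Then $\lambda_j(\Omega_\eps)\to\lambda_j^0$ as $\eps\to0$, for every $j$.
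\end{theorem}
\begin{proof}
The $\lambda_j^0$ are the positive eigenvalues of the direct sum $B_0$ of $B_\Omega$ and the forms in \eqref{limit}, in the space $\mathcal H=L^2(\Omega)\oplus\bigoplus_iL^2(g_{\ell_i}dy)$. The kernel of $B_0$ has dimension $k_0$. Put $J=j+k_0$.

\emph{Upper bound.} Choose orthonormal eigenvectors for the first $J$ eigenvalues of $B_0$, each of them lying in one summand of $\mathcal H$. To an eigenfunction $\phi$ of $\Omega$ we associate the function $U_\eps$ of Lemma~\ref{recovery} with all $w_i=0$. To an eigenfunction $w$ in the $i$-th interval we associate the function equal to $\eps_i^{-1/2}U_\eps$ in $R_i$ and to zero elsewhere, where $U_\eps$ is built with $\phi=0$ and $w_i=w$. By \eqref{gram}, the matrices of the $L^2$ product and of $B_{\Omega_\eps}$ on these $J$ functions converge to the corresponding matrices in $\mathcal H$. By \eqref{minmax}, $\limsup\lambda_j(\Omega_\eps)\leq\lambda_j^0$.

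\emph{Lower bound.} Take a sequence along which $\lambda_j(\Omega_\eps)$ tends to its lower limit $\mu$, and orthonormal eigenfunctions for the first $J$ eigenvalues of $\Omega_\eps$, zero included. They are bounded in $\|\cdot\|_*$. Along a subsequence, their restrictions to $\Omega$ converge weakly in $H^m(\Omega)$ and strongly in $L^2(\Omega)$, and their rescalings converge as in Lemma~\ref{compact}. The limits are orthonormal in $\mathcal H$. By weak lower semicontinuity in $\Omega$ and by \eqref{liminf}, the Rayleigh quotient of $B_0$ is at most $\mu$ on their span. Hence $\lambda_j^0\leq\mu$.
\end{proof}

We now compute the effect of short teeth on an eigenvalue $\lambda>0$ of $\Omega$. Let $E$ be its eigenspace, let $\ell<\ell_\lambda:=(\theta_1/\lambda)^{1/2m}$, and put
\[
\beta_\ell(\psi,h)=\int_0^\ell\big(\kappa\psi^{(m)}h^{(m)}-\lambda\psi h\big)g_\ell\,dy .
\]
This form is coercive on $V_\ell$. Hence, for $\phi\in E$ and a point $a$ outside the bases, there is a unique $\psi_\phi\in p_{\phi,a}+V_\ell$ such that $\beta_\ell(\psi_\phi,h)=0$ for all $h\in V_\ell$. We define a symmetric bilinear form on $E$ by
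\[
F_{a,\ell}(\phi,\hat\phi)=\beta_\ell(\psi_\phi,\psi_{\hat\phi}).
\]

\begin{theorem}[First order correction]\label{first}
Let $\lambda=\lambda_{j+1}(\Omega)=\dots=\lambda_{j+q}(\Omega)$ with $q=\dim E$, and assume that $\ell_i<\ell_\lambda$ for all $i$. Let $\nu_1(\eps)\leq\dots\leq\nu_q(\eps)$ be the eigenvalues of $\sum_i\eps_iF_{a_i,\ell_i}$ with respect to the scalar product of $L^2(\Omega)$. Then
\[
\lambda_{j+s}(\Omega_\eps)=\lambda+\nu_s(\eps)+o(|\eps|),\qquad s=1,\dots,q .
\]
\end{theorem}
\begin{proof}
For each $\phi$ in a basis of $E$, apply Lemma~\ref{recovery} with the functions $\psi_\phi$ corresponding to $(a_i,\ell_i)$. Extending by linearity we obtain a map $U_\eps:E\to H^m(\Omega_\eps)$. Put $\mathcal B=B_{\Omega_\eps}-\lambda(\cdot,\cdot)_{L^2(\Omega_\eps)}$. Since $\phi$ is an eigenfunction, $\Omega$ does not contribute to $\mathcal B(U_\eps\phi,z)$, for any $z\in H^m(\Omega_\eps)$. By \eqref{gram},
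\begin{equation}\label{ritz}
\begin{aligned}
(U_\eps\phi,U_\eps\hat\phi)_{L^2(\Omega_\eps)}&=(\phi,\hat\phi)_{L^2(\Omega)}+O(|\eps|),\\
\mathcal B(U_\eps\phi,U_\eps\hat\phi)&=\sum_i\eps_iF_{a_i,\ell_i}(\phi,\hat\phi)+o(|\eps|).
\end{aligned}
\end{equation}

We claim that
\begin{equation}\label{residual}
\sup_{\|z\|_*\leq1}|\mathcal B(U_\eps\phi,z)|=o(|\eps|^{1/2}).
\end{equation}
Let $\|z_\eps\|_*\leq1$ along a sequence $\eps\to0$. By \eqref{rec1} and \eqref{rec2}, the contribution of $R_i$ to $\mathcal B(U_\eps\phi,z_\eps)$ is
\[
\eps_i^{1/2}\Big(\int_{Q_i\cap\{y>0\}}\big(\kappa\psi_\phi^{(m)}\partial_y^mS_iz_\eps-\lambda\psi_\phi S_iz_\eps\big)\,dXdy+o(1)\Big).
\]
By Lemma~\ref{compact}, along a subsequence the integral tends to $\beta_{\ell_i}(\psi_\phi,\zeta_i)$ with $\zeta_i\in V_{\ell_i}$, and this number is zero. The claim follows.

By Theorem~\ref{dec}, the eigenvalues $\lambda_{j+1}(\Omega_\eps),\dots,\lambda_{j+q}(\Omega_\eps)$ tend to $\lambda$, and all the other eigenvalues $\mu$ of $\Omega_\eps$ satisfy $|\mu-\lambda|\geq c(1+\mu)$ with $c>0$ independent of $\eps$. Let $\Pi$ be the spectral projection for the former ones. Expand $\xi=(I-\Pi)U_\eps\phi$ as $\sum_nc_nu_n$, with orthonormal eigenfunctions $u_n$ and eigenvalues $\mu_n$. For $z=\sum_n\operatorname{sign}(\mu_n-\lambda)c_nu_n$ we have $\|z\|_*=\|\xi\|_*$ and
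\[
\mathcal B(U_\eps\phi,z)=\sum_n|\mu_n-\lambda|c_n^2\geq c\|\xi\|_*^2 .
\]
Thus $\|\xi\|_*=o(|\eps|^{1/2})$ by \eqref{residual}.

The ranges of $\Pi$ and $I-\Pi$ are orthogonal for both forms in \eqref{ritz}. Therefore \eqref{ritz} remains true with $\Pi U_\eps$ in place of $U_\eps$. In particular, $\Pi U_\eps$ is an isomorphism of $E$ onto the range of $\Pi$. On that range the eigenvalues of $\mathcal B$ are $\lambda_{j+s}(\Omega_\eps)-\lambda$, and the min-max principle concludes the proof.
\end{proof}

The next lemma shows that $F_{a,\ell}$ remembers the length $\ell_\lambda$ at which a tooth would resonate with $\lambda$.

\begin{lemma}\label{poles}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item The map $\ell\mapsto F_{a,\ell}$ extends meromorphically to $\mathbb C$ and is holomorphic for $|\ell|<\ell_\lambda$. Its residues at $\pm\ell_\lambda$ have rank at most one. If $v(\phi,a)\neq0$, then at least one of these residues does not vanish at $(\phi,\phi)$.
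\item If $\phi\in E\setminus\{0\}$ and $I$ is a free interval, then $\{a\in I:v(\phi,a)\neq0\}$ is open and dense in $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $p=p_{\phi,a}=v_0+v_1y$, $\alpha_n=\int_0^1h_ng\,ds$ and $\gamma_n=\int_0^1sh_ng\,ds$. The coefficients of $p$ in the eigenbasis of \eqref{limit} are $p_n=\ell^{1/2}(\alpha_nv_0+\gamma_n\ell v_1)$. Since $p^{(m)}=0$, the coefficients of $\psi_\phi-p$ are $\lambda p_n/(\theta_n\ell^{-2m}-\lambda)$. Moreover, $F_{a,\ell}(\phi,\phi)=\beta_\ell(\psi_\phi,p)=-\lambda\int_0^\ell\psi_\phi\,p\,g_\ell\,dy$. Hence
\begin{equation}\label{formula}
F_{a,\ell}(\phi,\phi)=-\lambda\ell\sum_{n\geq1}\frac{\theta_n(\alpha_nv_0+\gamma_n\ell v_1)^2}{\theta_n-\lambda\ell^{2m}} .
\end{equation}
The sequences $(\alpha_n)$ and $(\gamma_n)$ are square summable, so this function is meromorphic in $\mathbb C$ and holomorphic for $|\ell|<\ell_\lambda$. By Lemma~\ref{ground}, only the first term can be singular at $\pm\ell_\lambda$, and $\alpha_1,\gamma_1>0$. The residues are non-zero multiples of $(\alpha_1v_0\pm\gamma_1\ell_\lambda v_1)^2$. They both vanish only if $v_0=v_1=0$.

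(ii) The set is clearly open. Suppose that $v(\phi,\cdot)$ vanishes on a subinterval, and take a small disc $D$ centred on it. The extension of $\phi|_{D\cap\Omega}$ by zero belongs to $H^m(D)$. All functions in $C_c^\infty(D)$ are admissible test functions, so this extension solves $(-\Delta)^mu=\lambda u$ in $D$. It is therefore analytic, and it vanishes in half of $D$. By analyticity $\phi=0$ in $\Omega$, a contradiction.
\end{proof}

\section{Tuning of finitely many eigenvalues}\label{sec:tune}

The positions and lengths of the teeth will never be changed. The widths serve as parameters.

\begin{lemma}\label{smooth}
The eigenvalues of a comb depend continuously on the widths of its teeth. Simple eigenvalues depend smoothly on them.
\end{lemma}
\begin{proof}
Choose functions $\chi_i\in C_c^\infty(0,r)$ with disjoint supports, with $\chi_i=1$ on the $i$-th base. Let $\eta$ be smooth, with $\eta=1$ on $[0,\infty)$ and $\eta=0$ on $(-\infty,-r]$. For small $t$, the map
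\[
(x,y)\mapsto\Big(x+\eta(y)\sum_it_i\chi_i(x)(x-a_i),\ y\Big)
\]
is a diffeomorphism which preserves $\Omega_0$ and multiplies the $i$-th width by $1+t_i$. Pulling back the energy and the $L^2$ product, we obtain bounded forms on a fixed space $H^m$ which depend smoothly on $t$. Continuity follows from \eqref{minmax}, and smoothness from the implicit function theorem.
\end{proof}

\begin{definition}
Let $N\geq0$. A comb $\Omega$ is \emph{$N$-regular} if $\lambda_1(\Omega)<\dots<\lambda_{N+1}(\Omega)$ and the differential of $(\lambda_1,\dots,\lambda_N)$ with respect to the widths has rank $N$.
\end{definition}

Regularity persists under small changes of the widths. By such changes, the first $N$ eigenvalues of an $N$-regular comb can be moved to any nearby point of $\R^N$.

\begin{proposition}\label{dense}
Let $\Omega$ be a comb, $I$ a free interval, $N\geq0$ and $\delta>0$. One can make $\Omega$ $N$-regular by attaching finitely many teeth, at least one, with bases in $I$, lengths less than $\delta$ and total width less than $\delta$, in such a way that $\lambda_1,\dots,\lambda_{N+1}$ change by less than $\delta$.
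\end{proposition}
\begin{proof}
We may assume that $N\geq1$. Choose $N^*\geq N+1$ with $\lambda_{N^*}(\Omega)<\lambda_{N^*+1}(\Omega)$. We attach teeth in at most $N^*+1$ rounds, each time over a part of $I$ which is still free. In each round the lengths are less than $\delta$, and so small that $\theta_1\ell^{-2m}$ exceeds the current $\lambda_{N^*+1}$. By Theorem~\ref{dec}, the first $N^*+1$ eigenvalues then change as little as we wish, provided the widths are small. In particular, strict inequalities between them are preserved.

\emph{Step 1: simplicity.} Suppose that one of the first $N^*$ eigenvalues has an eigenspace $E$ of dimension at least two. By Lemma~\ref{poles} there is a free position $a\in I$ such that $\ell\mapsto F_{a,\ell}$ has a residue of rank exactly one. If $F_{a,\ell}$ were a multiple of the scalar product for all small $\ell>0$, then by analytic continuation so would be this residue, which is impossible. Hence there are arbitrarily small $\ell$ for which $F_{a,\ell}$ has two different eigenvalues. By Theorem~\ref{first}, a thin tooth $R(a,\ell,\eps)$ splits the multiple eigenvalue. This increases the number of distinct values among $\lambda_1,\dots,\lambda_{N^*}$. After fewer than $N^*$ rounds they are all simple.

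\emph{Step 2: independence.} Let $\phi_1,\dots,\phi_N$ be normalized eigenfunctions for the first $N$ positive eigenvalues of the comb obtained in Step 1. By Lemma~\ref{poles}(ii) there is a free position $a\in I$ with $v(\phi_j,a)\neq0$ for all $j$. Put $f_j(a,\ell)=F_{a,\ell}(\phi_j,\phi_j)$, where $F$ is formed with $\lambda=\lambda_j$.

The functions $f_j(a,\cdot)$ are linearly independent on every interval $(0,\ell_0)$. Indeed, in a non-trivial linear combination, the term with the largest index has a pole at a point where all the other terms are holomorphic, by Lemma~\ref{poles}(i). We can therefore choose arbitrarily small $\ell_1,\dots,\ell_N$ with $\det(f_j(a,\ell_i))\neq0$. By \eqref{formula}, $f_j$ is continuous in $a$. So there are distinct free positions $a_1,\dots,a_N$ near $a$ such that the matrix $M_{ji}=f_j(a_i,\ell_i)$ is invertible.

Attach the teeth $R(a_i,\ell_i,\eps_i)$, and let $G(\eps)\in\R^N$ be the vector of the first $N$ positive eigenvalues. For small $\eps$ the map $G$ is smooth, and Theorem~\ref{first} gives
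\[
G(\eps)=G_0+M\eps+o(|\eps|).
\]
Let $K\subset\R^N$ be the closed unit ball centred at $(2,\dots,2)$. As $t\to0^+$, the maps $\xi\mapsto t^{-1}M^{-1}(G(t\xi)-G_0)$ converge to the identity uniformly on $K$. By Brouwer's fixed point theorem, for small $t$ their images contain the concentric ball of radius $1/2$. Thus $G(tK)$ has positive measure. By Sard's theorem, $tK$ contains a point where $dG$ has rank $N$. The corresponding comb is $N$-regular.
\end{proof}

\begin{definition}
A finite family of combs $(\Omega^\alpha)$, possibly with repetitions and built on different domains $\Omega_0$, is \emph{tuned up to $\Lambda>0$} if there is $N\geq0$ such that all $\Omega^\alpha$ are $N$-regular, they have the same $\lambda_1,\dots,\lambda_N$, and
\[
\lambda_N(\Omega^\alpha)<\Lambda<\lambda_{N+1}(\Omega^\alpha)\qquad\text{for all }\alpha .
\]
A \emph{modification} of a comb is a comb obtained by changing its widths and attaching new teeth. Its \emph{size} is the sum of the absolute changes of the old widths, plus the sum of the new widths.
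\end{definition}

\begin{proposition}\label{tune}
Let $(\Omega^\alpha)$ be tuned up to $\Lambda$, let $I^\alpha$ be a free interval for $\Omega^\alpha$, and let $\delta>0$. Let $\Lambda'\in(\Lambda,\varrho\Lambda)$ be an eigenvalue of none of the $\Omega^\alpha$. Then there are modifications of the $\Omega^\alpha$, of size less than $\delta$, which form a family tuned up to $\Lambda'$. Each $\Omega^\alpha$ receives at least one new tooth. Its new teeth have bases in $I^\alpha$ and lengths less than $(\theta_1/\Lambda)^{1/2m}$.
\end{proposition}
\begin{proof}
Shrinking $I^\alpha$ and $\delta$, we may assume that the old bases stay away from $I^\alpha$ under modifications of size less than $\delta$. Let $\mathcal C^\alpha$ be the set of these modifications whose new teeth, if any, have bases in $I^\alpha$ and lengths less than $(\theta_1/\Lambda)^{1/2m}$. Every member of $\mathcal C^\alpha$ has a free interval inside $I^\alpha$. We shall use the following fact twice.

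\smallskip
\noindent\emph{Claim.} Let $n_\alpha\geq n\geq0$, and let $\mathcal G^\alpha\subset\mathcal C^\alpha$ be defined by finitely many strict inequalities on $\lambda_1,\dots,\lambda_{n_\alpha+1}$. Assume that there is a non-empty open set $W\subset\R^n$ which, for each $\alpha$, lies in the closure of the image of $\mathcal G^\alpha$ under $(\lambda_1,\dots,\lambda_n)$. Then there are $n_\alpha$-regular combs in $\mathcal G^\alpha$, one for each $\alpha$ and each with at least one new tooth, which have the same $\lambda_1,\dots,\lambda_n$.
\smallskip

To prove the Claim, let $W^\alpha$ be the set of points of $W$ attained by $n_\alpha$-regular members of $\mathcal G^\alpha$ with at least one new tooth. It is open by regularity and Lemma~\ref{smooth}, and it is dense in $W$ by Proposition~\ref{dense}. The finitely many sets $W^\alpha$ thus have a common point. (For $n=0$ the space $\R^n$ is a single point, and the argument is the same.)

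\emph{Step 1: the old eigenvalues.} Let $N$ be as in the definition of a tuned family, and let $N_\alpha\geq N$ be the number of positive eigenvalues of $\Omega^\alpha$ below $\Lambda'$. Define $\mathcal G^\alpha$ by
\begin{equation}\label{windows}
\lambda_N<\Lambda<\lambda_{N+1},\qquad\lambda_{N_\alpha}<\Lambda'<\lambda_{N_\alpha+1}.
\end{equation}
Since the $\Omega^\alpha$ are $N$-regular, the Claim applies with $n=N$ and $n_\alpha=N_\alpha$, taking for $W$ a small neighbourhood of the common vector of eigenvalues. We obtain $N_\alpha$-regular combs $\hat\Omega^\alpha\in\mathcal C^\alpha$ which satisfy \eqref{windows} and have the same first $N$ eigenvalues. By regularity we can move their eigenvalues in $(\Lambda,\Lambda')$ slightly while keeping the first $N$ fixed. Hence we may assume that no two of these combs have a common eigenvalue in $(\Lambda,\Lambda')$.

The union of their spectra in $(0,\Lambda')$ then consists of
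\[
N'=N+\sum_\alpha(N_\alpha-N)
\]
numbers $\hat t_1<\dots<\hat t_{N'}$. Let $J_\alpha\supset\{1,\dots,N\}$ be the set of indices of those which belong to the spectrum of $\hat\Omega^\alpha$.

\emph{Step 2: insertion of the missing eigenvalues.} Let $W$ be a small neighbourhood of $\hat t$ in $\R^{N'}$, and let $t\in W$. Fix $\alpha$. By $N_\alpha$-regularity, a small change of the widths of $\hat\Omega^\alpha$ gives a member of $\mathcal C^\alpha$ whose spectrum in $(0,\Lambda']$ consists exactly of the simple eigenvalues $t_j$, $j\in J_\alpha$. For each $j\notin J_\alpha$ we attach to it a tooth with base in $I^\alpha$ and length
\[
\ell_j=(\theta_1/t_j)^{1/2m}.
\]
This length is allowed in $\mathcal C^\alpha$, because $t_j>\Lambda$. The first eigenvalue of \eqref{limit} for this length is $t_j$, and the second one is $\varrho t_j>\varrho\Lambda>\Lambda'$. By Theorem~\ref{dec}, as the new widths tend to zero, the vector of the first $N'$ positive eigenvalues tends to $t$, while the next eigenvalue stays above $\Lambda'$.

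Hence the Claim applies with $n=n_\alpha=N'$, with this $W$, and with $\mathcal G^\alpha$ defined by $\lambda_{N'}<\Lambda'<\lambda_{N'+1}$. The resulting family is tuned up to $\Lambda'$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We now apply Proposition~\ref{tune} infinitely many times, doubling the family at each step.

\begin{theorem}\label{main}
Consider either problem \eqref{plate}, with any $\sigma\in(-1,1)$, or problem \eqref{membrane}. Let $\Omega^1,\dots,\Omega^k$ be bounded $C^\infty$ domains in $\R^2$, and let $\delta>0$. Then there are bounded domains $\Omega^{i,\omega}$, where $1\leq i\leq k$ and $\omega\in\{0,1\}^{\N}$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\Omega^i\subset\Omega^{i,\omega}$ and $|\Omega^{i,\omega}\setminus\Omega^i|<\delta$. There is a homeomorphism between the closures of $\Omega^i$ and $\Omega^{i,\omega}$ which maps $\Omega^i$ onto $\Omega^{i,\omega}$.
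\item $\Omega^{i,\omega}$ is of class $C^0$, and its boundary is $C^\infty$ except at one point.
\item All the $\Omega^{i,\omega}$ have the same eigenvalues, with the same multiplicities.
\item No two of them are congruent.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: preparation.} Translate $\Omega^i$ so that a highest point of its closure is the origin. Near the origin, $\Omega^i$ is the subgraph of a smooth function $\gamma\leq0$ with $\gamma(0)=0$. Replace $\gamma$ by $(1-\chi)\gamma$, where $0\leq\chi\leq1$ is a smooth cut-off function with small support which equals $1$ near $0$. We obtain a smooth domain $\Omega_0^i\supset\Omega^i$ with $|\Omega^i_0\setminus\Omega^i|<\delta/2$. It satisfies \eqref{flat}, with a number $r$ which we take independent of $i$.

Choose $0<\Lambda_0<\min_i\lambda_1(\Omega_0^i)$. The family $(\Omega_0^i)$ of combs without teeth is tuned up to $\Lambda_0$, with $N_0=0$. Put $L=(\theta_1/\Lambda_0)^{1/2m}$. All the teeth used below have length less than $L$. Hence a modification of size $s$ changes a comb by a set of area at most $2Ls$.

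Let $A_n=\{1,\dots,k\}\times\{0,1\}^n$. For $n\geq1$ and $\alpha\in A_n$, fix pairwise disjoint open intervals $I^\alpha\subset(2^{-n}r,2^{-n+1}r)$.

\emph{Step 2: the induction.} Suppose that we have a family $(\Omega_n^\alpha)_{\alpha\in A_n}$ tuned up to $\Lambda_n$, with $N_n$ common eigenvalues, and that each base of $\Omega_n^\alpha$ lies in an interval $I^{\alpha'}$, where $\alpha'$ is an initial segment of $\alpha$. Choose $\eta_n>0$ so small that the following holds for every $\alpha\in A_n$ and $1\leq j\leq N_n$.
\begin{enumerate}[label=(\alph*)]
\item Any change of the widths of $\Omega_n^\alpha$ of size at most $\eta_n$ gives a comb, leaves each base in its interval, and changes $\lambda_j$ by at most $2^{-n}$.
\item Any bounded $C^0$ domain $U$ with $|U\triangle\Omega_n^\alpha|\leq2L\eta_n$ satisfies $\lambda_j(U)\leq\lambda_j(\Omega_n^\alpha)+2^{-n}$.
\end{enumerate}
Condition (a) can be met by Lemma~\ref{smooth}. For (b), use in \eqref{minmax} the span of the first $j+k_0$ eigenfunctions of $\Omega_n^\alpha$, extended to functions in $C_c^\infty(\R^2)$. The matrices of the two forms on this span change by $O(|U\triangle\Omega_n^\alpha|)$. We also require $2L\eta_0<\delta/2$ and $\eta_n\leq\eta_{n-1}/2$ for $n\geq1$.

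Take two copies of each $\Omega_n^\alpha$, and index them by $(\alpha,0),(\alpha,1)\in A_{n+1}$. Choose $\Lambda_{n+1}\in(\varrho^{1/2}\Lambda_n,\varrho\Lambda_n)$ outside their spectra. Apply Proposition~\ref{tune} to the doubled family, with the intervals indexed by $A_{n+1}$ and with modifications of size less than $\eta_n/2$. This gives the family of step $n+1$. Note that the sizes of all the modifications made after step $n$ add up to at most $\eta_n$. By (a), the assumption on the bases is therefore preserved.

Clearly $\Lambda_n\to\infty$. Also $N_n\to\infty$. Indeed, every $\Omega_n^\alpha$ contains a fixed disc, and test functions supported in that disc bound $\lambda_j(\Omega_n^\alpha)$ independently of $n$, for each $j$. On the other hand, $\lambda_{N_n+1}(\Omega_n^\alpha)>\Lambda_n$.

\emph{Step 3: the limiting domains.} Fix $(i,\omega)$, and write $\Omega_n$ for the comb indexed by $(i,\omega_1,\dots,\omega_n)$. The width of each tooth converges as $n\to\infty$. Let $\hat\Omega_n$ be the comb which has the teeth of $\Omega_n$ with their limiting widths. It is well defined by (a). The $\hat\Omega_n$ increase, and we put
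\[
\Omega^{i,\omega}=\bigcup_n\hat\Omega_n .
\]

Over $(-2r,2r)$, the upper boundary of this domain is the graph of
\[
H(x)=\sum_\nu\ell_\nu\, b\big((x-a_\nu)/\eps_\nu\big),
\]
the sum being taken over all its teeth. The supports of the terms are disjoint and accumulate only at $0$. The teeth attached in passing from step $n$ to step $n+1$ have lengths less than $(\theta_1/\Lambda_n)^{1/2m}$, which tends to zero. Hence $H$ is continuous, and it is smooth for $x\neq0$. This proves (ii).

The area of all the teeth is at most $2L\eta_0<\delta/2$. The homeomorphism in (i) is obtained by stretching vertical segments, first from $\Omega^i$ to $\Omega_0^i$ and then from $\Omega_0^i$ to $\Omega^{i,\omega}$. This proves (i).

\emph{Step 4: the eigenvalues.} Fix $j$. By (b), for large $n$ we have
\[
\lambda_j(\Omega^{i,\omega})\leq\lambda_j(\Omega_n)+2^{-n}.
\]
Conversely, restrict the first $j+k_0$ eigenfunctions of $\Omega^{i,\omega}$ to $\hat\Omega_n$. Since the $\hat\Omega_n$ exhaust $\Omega^{i,\omega}$, the matrices of the two forms on these functions converge. By (a) and \eqref{minmax},
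\[
\limsup_{n\to\infty}\lambda_j(\Omega_n)=\limsup_{n\to\infty}\lambda_j(\hat\Omega_n)\leq\lambda_j(\Omega^{i,\omega}).
\]
Thus $\lambda_j(\Omega^{i,\omega})=\lim_n\lambda_j(\Omega_n)$. As soon as $N_n\geq j$, the number $\lambda_j(\Omega_n)$ does not depend on $(i,\omega)$. The multiplicity of zero is $k_0$ for every domain. This proves (iii).

\emph{Step 5: non-congruence.} The function $H$ vanishes for $x\leq0$. It has infinitely many teeth accumulating at $0$, and on each of them $H'\geq1$ somewhere, because the width is less than the length. Hence the origin is the only point near which $\partial\Omega^{i,\omega}$ is not a $C^1$ curve. Moreover, the only direction in which a boundary segment issues from the origin is that of the negative $x$-axis.

An isometry between two of our domains must therefore fix the origin and the negative $x$-axis. Both domains lie below that segment, so the isometry is the identity. However, if $(i,\omega)\neq(i',\omega')$, then for large $n$ the first domain has a tooth over $I^{(i,\omega_1,\dots,\omega_n)}$ and the second one has none. This proves (iv). Undoing the translations of Step 1 completes the proof.
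\end{proof}

Statement (A) of the Introduction follows because the areas and the numbers of holes of $\Omega^1,\dots,\Omega^k$ are arbitrary. Statement (B) follows by taking $k=1$ and a disc for $\Omega^1$.

\begin{remark}
Each $\Omega^i$ may carry its own operator, either \eqref{membrane} or \eqref{plate} with its own Poisson ratio. It suffices to replace $\varrho$ by the least of the corresponding ratios, $L$ by the greatest of the corresponding lengths, and to compute the lengths in Proposition~\ref{tune} with the values of $m$ and $\theta_1$ of each domain. The positive eigenvalues of all the resulting problems then coincide. In particular, in the class $C^0$ the spectrum of a free plate does not determine its Poisson ratio.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on Elliptic Boundary Value Problems}, Van Nostrand, Princeton, 1965.

\bibitem{Arr1} J. M. Arrieta, Neumann eigenvalue problems on exterior perturbations of the domain, \emph{J. Differential Equations} 118 (1995), 54--103.

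\bibitem{Arr2} J. M. Arrieta, Rates of eigenvalues on a dumbbell domain. Simple eigenvalue case, \emph{Trans. Amer. Math. Soc.} 347 (1995), 3503--3531.

\bibitem{AFL} J. M. Arrieta, F. Ferraresso, P. D. Lamberti, Spectral analysis of the biharmonic operator subject to Neumann boundary conditions on dumbbell domains, \emph{Integral Equations Operator Theory} 89 (2017), 377--408; arXiv:1707.06094.

\bibitem{Beale} J. T. Beale, Scattering frequencies of resonators, \emph{Comm. Pure Appl. Math.} 26 (1973), 549--563.

\bibitem{BCDS} P. Buser, J. Conway, P. Doyle, K.-D. Semmler, Some planar isospectral domains, \emph{Internat. Math. Res. Notices} (1994), 391--400.

\bibitem{CLZ} Z. Chen, C.-G. Long, S. Zhang, Sharp universal bound on the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane domains, arXiv:2611.39408.

\bibitem{CdV} Y. Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, \emph{Ann. Sci. \'Ecole Norm. Sup.} 20 (1987), 599--615.

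\bibitem{EE} D. E. Edmunds, W. D. Evans, \emph{Spectral Theory and Differential Operators}, Oxford University Press, 1987.

\bibitem{GT} O. Giraud, K. Thas, Hearing shapes of drums: mathematical and physical aspects of isospectrality, \emph{Rev. Mod. Phys.} 82 (2010), 2213--2255.

\bibitem{GWW} C. Gordon, D. Webb, S. Wolpert, Isospectral plane domains and surfaces via Riemannian orbifolds, \emph{Invent. Math.} 110 (1992), 1--22.

\bibitem{HKP} R. Hempel, T. Kriecherbauer, P. Plankensteiner, Discrete and Cantor spectrum for Neumann Laplacians of combs, \emph{Math. Nachr.} 188 (1997), 141--168.

\bibitem{HSS} R. Hempel, L. A. Seco, B. Simon, The essential spectrum of Neumann Laplacians on some bounded singular domains, \emph{J. Funct. Anal.} 102 (1991), 448--483.

\bibitem{HZ} H. Hezari, S. Zelditch, One can hear the shape of ellipses of small eccentricity, \emph{Ann. of Math.} 196 (2022), 1083--1134.

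\bibitem{Jimbo} S. Jimbo, Perturbation formula of eigenvalues in a singularly perturbed domain, \emph{J. Math. Soc. Japan} 45 (1993), 339--356.

\bibitem{Kac} M. Kac, Can one hear the shape of a drum?, \emph{Amer. Math. Monthly} 73 (1966), no. 4, part II, 1--23.

\bibitem{LPP} M. Levitin, L. Parnovski, I. Polterovich, Isospectral domains with mixed boundary conditions, \emph{J. Phys. A} 39 (2006), 2073--2082.

\bibitem{MS} H. P. McKean, I. M. Singer, Curvature and the eigenvalues of the Laplacian, \emph{J. Differential Geometry} 1 (1967), 43--69.

\bibitem{NS} Yu. Netrusov, Yu. Safarov, Weyl asymptotic formula for the Laplacian on domains with rough boundaries, \emph{Comm. Math. Phys.} 253 (2005), 481--509.

\bibitem{SH} B. D. Sleeman, Chen Hua, On nonisometric isospectral connected fractal domains, \emph{Rev. Mat. Iberoamericana} 16 (2000), 351--361.

\bibitem{Uh} K. Uhlenbeck, Generic properties of eigenfunctions, \emph{Amer. J. Math.} 98 (1976), 1059--1078.

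\end{thebibliography}

\end{document}
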